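\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate]{label=(\roman*),leftmargin=0.9cm}

\newcommand{\betrag}[1]{\vert{#1}\vert}
\newcommand{\map}[3]{{#1}:{#2}\longrightarrow{#3}}
\newcommand{\Set}[2]{\{{#1}~\vert~{#2}\}}
\newcommand{\seq}[2]{\langle{#1}~\vert~{#2}\rangle}
\newcommand{\Poti}[2]{{\mathcal{P}}_{#2}(#1)}
\newcommand{\HH}[1]{{\rm{H}}(#1)}
\newcommand{\rest}{{\restriction}}
\newcommand{\ZFC}{{\rm{ZFC}}}
\newcommand{\PFA}{{\rm{PFA}}}
\newcommand{\PID}{{\rm{PID}}}
\newcommand{\MA}{{\rm{MA}}}
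\newcommand{\CH}{{\rm{CH}}}
\newcommand{\GCH}{{\rm{GCH}}}
\newcommand{\ISP}{{\rm{ISP}}}
\newcommand{\Col}{{\rm{Col}}}
\newcommand{\covM}{{\rm{cov}}(\mathcal{M})}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\PPP}{{\mathbb{P}}}
\newcommand{\QQQ}{{\mathbb{Q}}}
\newcommand{\RRR}{{\mathbb{R}}}
\newcommand{\VV}{{\rm{V}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}

\title{The P-Ideal Dichotomy and Generalized Tree Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E55, 03E35, 03E17}
\keywords{P-ideal dichotomy, generalized tree properties, strongly compact cardinals, square principles}

\begin{document}

\begin{abstract}
We show that the P-ideal dichotomy, together with the assumption $\bbb>\omega_1$, implies that $\omega_2$ has the strong tree property, the principle that characterizes strong compactness among inaccessible cardinals. In particular, these assumptions rule out $\omega_2$-Aronszajn trees and $\square(\lambda,\omega_1)$-sequences for all regular $\lambda\geq\omega_2$. Moreover, a standard iteration that turns an inaccessible cardinal into $\omega_2$ can only force them if this cardinal is strongly compact. Two consistency results show that the theorem is close to optimal. The bounding number cannot be replaced by $\covM$, by $\mathfrak{d}$ or by the size of the continuum, and the P-ideal dichotomy does not imply the super tree property at $\omega_2$, even in combination with Martin's Axiom.
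\end{abstract}

\maketitle

\section{Introduction}

Several large cardinal notions can be split into inaccessibility and a combinatorial principle that is also meaningful for small cardinals. We recall the two principles of this kind that are relevant here, in the formulation of Christoph Wei{\ss} (see \cite{Weiss}). Let $\kappa$ be an uncountable regular cardinal and let $\lambda\geq\kappa$. A \emph{$\Poti{\lambda}{\kappa}$-list} is a sequence $\seq{d_a}{a\in\Poti{\lambda}{\kappa}}$ with $d_a\subseteq a$ for all $a$. It is \emph{thin} if $\betrag{\Set{d_a\cap c}{c\subseteq a}}<\kappa$ holds for club many $c\in\Poti{\lambda}{\kappa}$. A set $D\subseteq\lambda$ is a \emph{cofinal branch} of the list if for every $c\in\Poti{\lambda}{\kappa}$, there is an $a\supseteq c$ with $d_a\cap c=D\cap c$. It is an \emph{ineffable branch} if $d_a=D\cap a$ holds for stationarily many $a$. The cardinal $\kappa$ has the \emph{strong tree property} if for all $\lambda\geq\kappa$, every thin $\Poti{\lambda}{\kappa}$-list has a cofinal branch, and it has the \emph{super tree property} if all these lists have ineffable branches. The following theorem is due to Thomas Jech and Menachem Magidor.

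\begin{theorem}[\cite{Jech}, \cite{Magidor}]\label{theorem:JechMagidor}
An inaccessible cardinal is strongly compact if and only if it has the strong tree property, and it is supercompact if and only if it has the super tree property.
\end{theorem}

Matteo Viale and Wei{\ss} proved in \cite{VW} that the Proper Forcing Axiom $\PFA$ implies a strengthening $\ISP$ of the super tree property at $\omega_2$. They used this to show that the standard methods of forcing $\PFA$ need a strongly compact cardinal. Peter Holy, Philipp L\"ucke and Ana Njegomir showed in \cite{HLN} that $\ISP$ is equivalent to \emph{internal AP supercompactness}, a version of the small embedding characterization of supercompactness that accessible cardinals can satisfy. These results raise the question which of the central consequences of forcing axioms already make $\omega_2$ behave like a large cardinal. The super tree property at $\omega_2$ follows from Martin's Axiom $\MA_{\omega_1}$ combined with either the Mapping Reflection Principle (see \cite{Strullu}) or the Weak Reflection Principle (see \cite{SV}). The strong tree property follows from semistationary reflection and the failure of $\CH$ (see \cite{TW}). In this paper, we consider the question for the following principle, introduced by Uri Abraham and Stevo Todor\v{c}evi\'c for ideals on $\omega_1$ in \cite{AT}, and by Todor\v{c}evi\'c in full generality in \cite{Tod00}.

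\begin{definition}\label{definition:PID}
A \emph{P-ideal} on a set $B$ is an ideal $\calI$ of countable subsets of $B$ that contains all finite sets and has the property that for every sequence $\seq{x_n}{n<\omega}$ in $\calI$, there is an $x\in\calI$ such that each $x_n\setminus x$ is finite. The \emph{P-ideal dichotomy} $\PID$ states that every P-ideal $\calI$ on a set $B$ satisfies one of the following statements:
\begin{enumerate}
 \item There is an uncountable subset of $B$ whose countable subsets all lie in $\calI$.
 \item $B$ is the union of countably many sets that have no infinite subset in $\calI$.
\end{enumerate}
\end{definition}

The principle $\PID$ follows from $\PFA$, and it refutes $\square(\lambda)$ for all regular $\lambda\geq\omega_2$ (see \cite{Tod00}) and implies the Singular Cardinal Hypothesis (see \cite{Viale}). Since it is also compatible with $\CH$, it cannot imply the tree property at $\omega_2$ on its own. Many consequences of $\PFA$ are known to follow from $\PID$ once a cardinal characteristic of the continuum is assumed to be greater than $\omega_1$ (see \cite{Tod11}). The result of this type that is closest to ours is due to Dilip Raghavan. He showed in \cite{Raghavan} that $\PID$ refutes $\square_{\mu,\omega}$ for every uncountable cardinal $\mu$, and that $\PID+\bbb>\omega_1$ refutes $\square_{\mu,\omega_1}$ whenever $\mu$ has cofinality greater than $\omega_1$. This leaves out the case $\mu=\omega_1$. To our knowledge, it was open whether $\PID+\bbb>\omega_1$, or even $\PID+\MA_{\omega_1}$, is compatible with the existence of a special $\omega_2$-Aronszajn tree. Our main result shows that these assumptions in fact yield the full combinatorial content of strong compactness.

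\begin{theorem}\label{theorem:Main}
If $\PID$ holds and $\bbb>\omega_1$, then $\omega_2$ has the strong tree property. In particular, there are no $\omega_2$-Aronszajn trees.
\end{theorem}

It follows that $\PID+\bbb>\omega_1$ refutes $\square_{\mu,\omega_1}$ for every uncountable cardinal $\mu$, and that the lower bound of Viale and Wei{\ss} mentioned above already applies to this theory. The next two results limit possible improvements of the hypothesis and of the conclusion. The first one shows that, in contrast to the case of semistationary reflection, the failure of $\CH$ is not enough.

\begin{theorem}\label{theorem:Cohen}
If $\kappa$ is supercompact, then there is a forcing extension in which $\PID$ holds, $\covM=2^{\aleph_0}=\kappa=\omega_2$, and there is a special $\omega_2$-Aronszajn tree.
\end{theorem}

\begin{theorem}\label{theorem:NoITP}
Relative to the existence of two supercompact cardinals, it is consistent that $\PID$ and $\MA_{\omega_1}$ hold and $\omega_2$ does not have the super tree property.
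\end{theorem}

In particular, $\PID+\MA_{\omega_1}$ does not imply that $\omega_2$ is internally AP supercompact in the sense of \cite{HLN}.

The proof of Theorem \ref{theorem:Main} combines two known ideas with a new one. Ideals of sets on which certain functions tend to infinity appear in \cite{Tod00}, and their use together with the bounding number appears in \cite{Raghavan}. The strategy of passing from a tree to a narrow system, and from there to a branch, is due to Magidor and Saharon Shelah (see \cite{MS}, and \cite{LH} for a version for directed sets). The new ingredient is the family of colourings in Lemma \ref{lemma:CountablePath}, which allows the dichotomy to cut levels of size $\omega_1$ down to countable ones.

The paper is organized as follows. In Section \ref{section:systems}, we restate the strong tree property in terms of inverse systems. Section \ref{section:divergent} isolates the instances of $\PID$ that we need, and Section \ref{section:main} contains the proof of Theorem \ref{theorem:Main}. The applications to square principles and to inner models are presented in Section \ref{section:applications}. Theorems \ref{theorem:Cohen} and \ref{theorem:NoITP} are proved in Sections \ref{section:Cohen} and \ref{section:NoITP}, and Section \ref{section:questions} lists some open questions.

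\section{Thin systems}\label{section:systems}

A partial order $\Lambda$ is \emph{$\omega_2$-directed} if each of its subsets of cardinality at most $\omega_1$ has an upper bound. We fix such a partial order until the end of Section \ref{section:main}. Given a cofinal subset $\Gamma$ of $\Lambda$, we say that a statement holds for \emph{all sufficiently large $b\in\Gamma$} if there is a $c\in\Lambda$ such that it holds for all $b\in\Gamma$ with $b\geq c$.

\begin{definition}
A \emph{thin system} over $\Lambda$ consists of non-empty sets $T_a$ of cardinality at most $\omega_1$ for $a\in\Lambda$, together with \emph{restriction maps} $t\mapsto t\rest a$ from $T_b$ to $T_a$ for $a\leq b$, such that $t\rest b=t$ and $(t\rest a)\rest c=t\rest c$ hold whenever $c\leq a\leq b$ and $t\in T_b$. A \emph{thread} is a sequence $\seq{t_a\in T_a}{a\in\Lambda}$ with $t_b\rest a=t_a$ for all $a\leq b$.
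\end{definition}

We will prove the following statement.

\begin{theorem}\label{theorem:Threads}
If $\PID$ holds and $\bbb>\omega_1$, then every thin system over an $\omega_2$-directed partial order has a thread.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{theorem:Main} from Theorem \ref{theorem:Threads}]
Let $\seq{d_a}{a\in\Poti{\lambda}{\omega_2}}$ be a thin list, as witnessed by a club $C$. Then $C$ is $\omega_2$-directed under inclusion, and the sets $T_c=\Set{d_a\cap c}{c\subseteq a}$ for $c\in C$ form a thin system, with restriction maps given by intersection. The union of a thread is a cofinal branch of the list. Moreover, the levels of an $\omega_2$-tree form a thin system over $\omega_2$, and a thread through this system is a cofinal branch of the tree.
\end{proof}

We start with two basic observations.

\begin{proposition}\label{proposition:Basic}
\begin{enumerate}
 \item If a cofinal subset of $\Lambda$ is the union of countably many sets, then one of these sets is cofinal.
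 \item Given a thin system $T$ over $\Lambda$, there are subsets $T'_a\subseteq T_a$ that form a thin system with surjective restriction maps.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Otherwise, pick for each of the sets an element of $\Lambda$ that is not below any of its members. An upper bound of these elements is not below any member of the union.

(ii) Let $T'_a$ be the set of all $t\in T_a$ that are restrictions of elements of $T_b$ for all $b\geq a$. Since $\betrag{T_a}\leq\omega_1$, we have $T'_a=\Set{t\rest a}{t\in T_b}$ for all sufficiently large $b$. Hence $T'_a\neq\emptyset$. Given $a\leq a'$, we can consider a single $b$ that is large enough for both $a$ and $a'$, to see that restriction maps $T'_{a'}$ onto $T'_a$.
\end{proof}

The next lemma is a variation of the argument behind the theorem of Dushnik and Miller in \cite{DM}.

\begin{lemma}\label{lemma:DM}
If $\Gamma$ is a cofinal subset of $\Lambda$ and $\seq{R_k}{k<\omega}$ is a sequence of binary relations on $\Gamma$, then one of the following statements holds:
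\begin{enumerate}
 \item There is a $k<\omega$ and a cofinal set $\Gamma'\subseteq\Gamma$ such that for every $a\in\Gamma'$, we have $a\mathrel{R_k}b$ for all sufficiently large $b\in\Gamma'$.
 \item There is a sequence $\seq{a_k}{k<\omega}$ in $\Gamma$ such that for all $k<l<\omega$, we have $a_k\leq a_l$ and $a_k\mathrel{R_k}a_l$ fails.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails, and set $\Gamma_0=\Gamma$. Given a cofinal set $\Gamma_k\subseteq\Gamma$, there is an $a_k\in\Gamma_k$ such that $a_k\mathrel{R_k}b$ fails for cofinally many $b\in\Gamma_k$. Let $\Gamma_{k+1}$ be the cofinal set of all such $b$ with $b\geq a_k$. The resulting sequence $\seq{a_k}{k<\omega}$ witnesses (ii).
\end{proof}

\section{Divergent sets}\label{section:divergent}

Until the end of Section \ref{section:main}, we assume that $\PID$ holds and that $\bbb>\omega_1$, and we fix a thin system $T$ over $\Lambda$. By Proposition \ref{proposition:Basic}, we may assume that its restriction maps are surjective.

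\begin{definition}
A \emph{family of colourings} is a sequence $\seq{\langle a_z,e_z\rangle}{z\in B}$ with $a_z\in\Lambda$ and $\map{e_z}{T_{a_z}}{\omega+1}$ for all $z\in B$. If $b\geq a_z$ and $t\in T_b$, then we write $e_z(t)$ for $e_z(t\rest a_z)$. We say that $b\in\Lambda$ \emph{bounds} a set $x\subseteq B$ if $a_z\leq b$ for all $z\in x$.

A countable set $x\subseteq B$ is \emph{divergent} if, for some $b$ that bounds $x$, the set $\Set{z\in x}{e_z(t)\leq m}$ is finite for all $t\in T_b$ and all $m<\omega$.
\end{definition}

Since $\Lambda$ is directed and the restriction maps are surjective, the last condition does not depend on the choice of the bound $b$.

\begin{lemma}\label{lemma:Divergent}
Let $\seq{\langle a_z,e_z\rangle}{z\in B}$ be a family of colourings. Assume that for every $Z\subseteq B$ of cardinality $\omega_1$, there is a $b$ bounding $Z$ and a $t\in T_b$ such that $e_z(t)<\omega$ holds for uncountably many $z\in Z$. Then $B$ is the union of countably many sets that have no infinite divergent subset.
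\end{lemma}

\begin{proof}
The divergent sets form an ideal $\calI$ that contains all finite sets. To see that it is a P-ideal, let $\seq{x_n}{n<\omega}$ be a sequence of divergent sets. Pick a $b$ that bounds their union, and an injection $\iota$ of this union into $\omega$. For each $t\in T_b$, there is a function $\map{h_t}{\omega}{\omega}$ such that $e_z(t)>n$ holds for all $n<\omega$ and all $z\in x_n$ with $\iota(z)\geq h_t(n)$. Since $\betrag{T_b}<\bbb$, there is a function $h$ that eventually dominates every $h_t$. Set
$$y_n ~ = ~ \Set{z\in x_n}{\iota(z)\geq h(n)}$$
and $y=\bigcup_{n<\omega}y_n$. Then each $x_n\setminus y$ is finite. Given $t\in T_b$ and $m<\omega$, the set $\Set{z\in y_n}{e_z(t)\leq m}$ is finite for all $n$, and it is empty for all but finitely many $n$. Hence $y$ is divergent.

Now, let $Z\subseteq B$ have cardinality $\omega_1$, and pick $b$ and $t$ as in our assumption. Then there is an $m<\omega$ and a countably infinite set $x\subseteq Z$ with $e_z(t)=m$ for all $z\in x$, and this set is not divergent. Therefore statement (i) of Definition \ref{definition:PID} fails for $\calI$, and $\PID$ yields the desired conclusion.
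\end{proof}

\section{The strong tree property}\label{section:main}

We will find a thread through $T$ by applying Lemma \ref{lemma:Divergent} twice. The first application reduces the width of the system from $\omega_1$ to $\omega$, and the second one makes it finite. In both cases, the resulting sets need not be closed under restrictions, and only satisfy the following weaker requirement.

\begin{definition}
Let $\Gamma$ be cofinal in $\Lambda$ and let $F=\seq{F_a}{a\in\Gamma}$ be a sequence with $F_a\subseteq T_a$ for all $a\in\Gamma$. Given $a,b\in\Gamma$, we say that $a$ is \emph{$F$-linked} to $b$ if $a\leq b$ and there is a $t\in F_b$ with $t\rest a\in F_a$. The sequence $F$ is a \emph{path} if every $a\in\Gamma$ is $F$-linked to all sufficiently large $b\in\Gamma$.
\end{definition}

\begin{lemma}\label{lemma:CountablePath}
There is a path that consists of countable sets.
\end{lemma}

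\begin{proof}
Fix injections $\map{\iota_a}{T_a}{\omega_1}$ for $a\in\Lambda$, and injections $\map{\rho_\gamma}{\gamma}{\omega}$ for $\gamma<\omega_1$. Set $B=\Lambda\times\omega_1$. Given $z=\langle a,\xi\rangle\in B$ and $t\in T_a$, define $a_z=a$ and
$$e_z(t) ~ = ~ \begin{cases} \rho_{\iota_a(t)}(\xi), & \text{if $\xi<\iota_a(t)$,}\\ 0, & \text{otherwise.}\end{cases}$$
Since all these values are finite, Lemma \ref{lemma:Divergent} allows us to write $B=\bigcup_{n<\omega}B_n$, where no $B_n$ has an infinite divergent subset. For every $a\in\Lambda$, some $B_n$ contains infinitely many elements of $\{a\}\times\omega_1$. By Proposition \ref{proposition:Basic}, there is an $n<\omega$ and a cofinal set $\Gamma\subseteq\Lambda$ such that for each $a\in\Gamma$, we can pick an injective sequence $\seq{\xi^a_m}{m<\omega}$ with $\langle a,\xi^a_m\rangle\in B_n$ for all $m<\omega$. Given $a\in\Gamma$, define
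$$F_a ~ = ~ \Set{t\in T_a}{\iota_a(t)\leq\textstyle\sup_{m<\omega}\xi^a_m}.$$
Then $F_a$ is countable, and for every $t\in T_a\setminus F_a$, the map $m\mapsto e_{\langle a,\xi^a_m\rangle}(t)$ is injective.

We apply Lemma \ref{lemma:DM} to $\Gamma$, letting each $R_k$ be the relation of being $F$-linked. If its first statement holds, then a restriction of $F$ is a path, as desired. So assume, towards a contradiction, that there is a sequence $\seq{a_k}{k<\omega}$ in $\Gamma$ such that for all $k<l$, we have $a_k\leq a_l$ and $a_k$ is not $F$-linked to $a_l$. Let $b$ be an upper bound of this sequence, and fix $t\in T_b$. If we had $t\rest a_k\in F_{a_k}$ and $t\rest a_l\in F_{a_l}$ for some $k<l$, then $t\rest a_l$ would witness that $a_k$ is $F$-linked to $a_l$. Hence there is at most one $k$ with $t\rest a_k\in F_{a_k}$. It follows that there is a function $\map{h_t}{\omega}{\omega}$ such that for all but at most one $k$, we have
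$$e_{\langle a_k,\xi^{a_k}_m\rangle}(t) ~ > ~ k\quad\text{for all $m\geq h_t(k)$.}$$

Pick a function $h$ that eventually dominates $h_t$ for every $t\in T_b$, and set $z_k=\langle a_k,\xi^{a_k}_{h(k)}\rangle\in B_n$. For every $t\in T_b$, we then have $k<e_{z_k}(t)<\omega$ for all but finitely many $k$. This shows that $\Set{z_k}{k<\omega}$ is an infinite divergent subset of $B_n$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:FinitePath}
For some $k<\omega$, there is a path that consists of sets of cardinality at most $k+1$.
\end{lemma}

\begin{proof}
Let $F=\seq{F_a}{a\in\Gamma}$ be a path that consists of countable sets. Each $F_a$ is non-empty, so we can write $F_a=\Set{t^a_l}{l<\omega}$, allowing repetitions. Set $F^k_a=\Set{t^a_l}{l\leq k}$ and $F^k=\seq{F^k_a}{a\in\Gamma}$.

We define a family of colourings indexed by $B=\Gamma$. Given $z\in\Gamma$ and $t\in T_z$, set $a_z=z$, and let $e_z(t)$ be the least $l$ with $t=t^z_l$ if $t\in F_z$, and $e_z(t)=\omega$ otherwise. If $Z\subseteq\Gamma$ has cardinality $\omega_1$, then the $\omega_2$-directedness of $\Lambda$ yields a $b\in\Gamma$ such that every $z\in Z$ is $F$-linked to $b$. Since $F_b$ is countable, there is a single $t\in F_b$ with $t\rest z\in F_z$ for uncountably many $z\in Z$. Hence Lemma \ref{lemma:Divergent} applies. Together with Proposition \ref{proposition:Basic}, it yields a cofinal set $\Gamma_0\subseteq\Gamma$ that has no infinite divergent subset.

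We apply Lemma \ref{lemma:DM} to $\Gamma_0$, letting $R_k$ be the relation of being $F^k$-linked. If its first statement holds, then a restriction of some $F^k$ is a path, as desired. So assume that there is a sequence $\seq{z_k}{k<\omega}$ in $\Gamma_0$ such that for all $k<l$, we have $z_k\leq z_l$ and $z_k$ is not $F^k$-linked to $z_l$. This sequence is injective, because every element of $\Gamma$ is $F^k$-linked to itself. Let $b$ be an upper bound of it, and fix $t\in T_b$ and $m<\omega$. If we had $e_{z_k}(t)\leq m$ and $e_{z_l}(t)\leq m$ for some $m\leq k<l$, then $t\rest z_l$ would witness that $z_k$ is $F^k$-linked to $z_l$. Hence there are only finitely many $k$ with $e_{z_k}(t)\leq m$. This shows that $\Set{z_k}{k<\omega}$ is an infinite divergent subset of $\Gamma_0$, a contradiction.
\end{proof}

The remaining step is a well-known ultrafilter argument, which shows that systems of finite width have branches (see, for example, \cite[Section 3]{LH}).

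\begin{proof}[Proof of Theorem \ref{theorem:Threads}]
By Lemma \ref{lemma:FinitePath}, there is a $k<\omega$ and a path $\seq{F_a}{a\in\Gamma}$ with $F_a=\{t^a_0,\ldots,t^a_k\}$ for all $a\in\Gamma$. Let $\calU$ be an ultrafilter on $\Gamma$ that contains the set $\Set{b\in\Gamma}{b\geq c}$ for every $c\in\Lambda$. For each $a\in\Gamma$, there is an $l_a\leq k$ and an $s_a\in F_a$ with
$$\Set{b\in\Gamma}{b\geq a,~t^b_{l_a}\rest a=s_a} ~ \in ~ \calU.$$
Pick a cofinal set $\Gamma'\subseteq\Gamma$ on which the map $a\mapsto l_a$ is constant. If $a,a'\in\Gamma'$, then $s_a$ and $s_{a'}$ are restrictions of a common element of the system. Hence for every $c\in\Lambda$, the element $t_c=s_a\rest c$ of $T_c$ is the same for all $a\in\Gamma'$ with $a\geq c$. The sequence $\seq{t_c}{c\in\Lambda}$ is a thread.
\end{proof}

\section{Squares and inner models}\label{section:applications}

Given a regular cardinal $\lambda\geq\omega_2$, a \emph{$\square(\lambda,\omega_1)$-sequence} assigns to each limit ordinal $\alpha<\lambda$ a non-empty set $\calC_\alpha$ of at most $\omega_1$-many clubs in $\alpha$, such that the following statements hold:
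\begin{enumerate}
 \item If $C\in\calC_\alpha$ and $\gamma<\alpha$ is a limit point of $C$, then $C\cap\gamma\in\calC_\gamma$.
 \item There is no club $D$ in $\lambda$ with $D\cap\gamma\in\calC_\gamma$ for all limit points $\gamma<\lambda$ of $D$.
\end{enumerate}
If $\lambda=\mu^+$, statement (i) holds and all clubs involved have order-type at most $\mu$, then (ii) holds as well, and we obtain a \emph{$\square_{\mu,\omega_1}$-sequence}.

The next result extends Raghavan's theorem to all uncountable cardinals. The width $\omega_1$ is optimal, because Magidor showed that $\PFA$ is compatible with $\square_{\mu,\omega_2}$ for $\mu\geq\omega_2$ (see \cite{CM}). Deriving failures of square principles from generalized tree properties is standard (see \cite{Weiss} and \cite{TW}). We include a proof, which uses Todor\v{c}evi\'c's walks on ordinals.

\begin{corollary}\label{corollary:Squares}
If $\PID$ holds and $\bbb>\omega_1$, then there are no $\square(\lambda,\omega_1)$-sequences for regular cardinals $\lambda\geq\omega_2$. In particular, $\square_{\mu,\omega_1}$ fails for every uncountable cardinal $\mu$.
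\end{corollary}

\begin{proof}
Assume that the sets $\calC_\alpha$ form such a sequence. Pick $C_\beta\in\calC_\beta$ for limit ordinals $\beta$, and set $C_{\beta+1}=\{\beta\}$. Given a limit ordinal $\alpha$ and $\alpha\leq\beta<\lambda$, set $\beta_0=\beta$, and set $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$ as long as $C_{\beta_i}\cap\alpha$ is bounded in $\alpha$. This descending sequence ends with some $\beta_n$. We define
$$n(\alpha,\beta)=n,\qquad C(\alpha,\beta)=C_{\beta_n}\cap\alpha\in\calC_\alpha,\qquad \ell(\alpha,\beta)=\sup_{i<n}\sup(C_{\beta_i}\cap\alpha)<\alpha.$$
If $\gamma$ is a limit ordinal with $\ell(\alpha,\beta)<\gamma<\alpha$, then the sequence associated to $\gamma$ and $\beta$ also starts with $\beta_0,\ldots,\beta_n$. Writing $C=C(\alpha,\beta)$, we obtain the following statements:
\begin{enumerate}[label=(\alph*)]
 \item If $\gamma$ is a limit point of $C$, then $n(\gamma,\beta)=n$, $C(\gamma,\beta)=C\cap\gamma$ and $\ell(\gamma,\beta)=\ell(\alpha,\beta)$.
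 \item Otherwise, letting $\delta=\min(C\setminus\gamma)$, we have $n(\gamma,\beta)=n+1+n(\gamma,\delta)$, $C(\gamma,\beta)=C(\gamma,\delta)$ and $\ell(\gamma,\beta)=\max\{\ell(\alpha,\beta),\sup(C\cap\gamma),\ell(\gamma,\delta)\}$.
\end{enumerate}

Let $S$ be the set of ordinals below $\lambda$ of cofinality $\omega$, and fix an increasing cofinal map $\map{\eta_\alpha}{\omega}{\alpha}$ for each $\alpha\in S$. Given $\alpha\in S$ and $\alpha\leq\beta<\lambda$, set $w_\beta(\alpha)=\langle n(\alpha,\beta),C(\alpha,\beta),k\rangle$, where $k$ is least with $\ell(\alpha,\beta)<\eta_\alpha(k)$. For $a\in\Poti{S}{\omega_2}$, define
$$T_a ~ = ~ \Set{w_\beta\rest a}{\sup(a)\leq\beta<\lambda}.$$

\begin{claim*}
Each $T_a$ has cardinality at most $\omega_1$.
\end{claim*}

\begin{proof}[Proof of the Claim]
We argue by induction on $\alpha=\sup(a)$, and we may assume that $a\neq\emptyset$. Let $E$ be the union of $a$ and the ranges of the maps $\eta_\gamma$ for $\gamma\in a$. Then $E$ has at most $\omega_1$-many initial segments. Given $\beta\geq\alpha$, set $\ell=\ell(\alpha,\beta)$. By (a) and (b), the restriction of $w_\beta$ to $a\setminus(\ell+1)$ is determined by $n(\alpha,\beta)$, $C(\alpha,\beta)$ and $E\cap(\ell+1)$. Its restriction to $a\cap(\ell+1)$ lies in $T_{a\cap(\ell+1)}$, and the induction hypothesis applies to this set. This leaves at most $\omega_1$-many possibilities for $w_\beta\rest a$.
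\end{proof}

By Theorem \ref{theorem:Threads}, there is a function $w$ on $S$ with $w\rest a\in T_a$ for all $a\in\Poti{S}{\omega_2}$. Write $w(\alpha)=\langle n_\alpha,D_\alpha,k_\alpha\rangle$. By Fodor's Lemma, there is a stationary set $S'\subseteq S$ on which both $n_\alpha$ and $\eta_\alpha(k_\alpha)$ are constant. Given $\gamma<\alpha$ in $S'$, pick $\beta\geq\alpha$ such that $w_\beta$ agrees with $w$ at $\gamma$ and at $\alpha$. Then $\ell(\alpha,\beta)<\eta_\alpha(k_\alpha)=\eta_\gamma(k_\gamma)<\gamma$ and $n(\gamma,\beta)=n(\alpha,\beta)$. Hence case (a) applies, and $D_\gamma=D_\alpha\cap\gamma$. It follows that $D=\bigcup_{\alpha\in S'}D_\alpha$ is a club in $\lambda$ with $D\cap\gamma\in\calC_\gamma$ for all of its limit points $\gamma<\lambda$, a contradiction.
\end{proof}

Next, we consider the large cardinals that are needed to force our assumptions. Let $M$ be an inner model of $\ZFC$ and let $\kappa$ be a regular cardinal. The pair $(M,\VV)$ has the \emph{$\kappa$-covering property} if every set of ordinals of cardinality less than $\kappa$ is a subset of an element of $M$ that has cardinality less than $\kappa$ in $M$. It has the \emph{$\kappa$-approximation property} if $M$ contains every set of ordinals $D$ such that $D\cap c\in M$ holds for all $c\in M$ of cardinality less than $\kappa$ in $M$. The argument below is taken from \cite[Section 6]{VW}.

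\begin{corollary}\label{corollary:LowerBound}
Assume that $\PID$ holds and $\bbb>\omega_1$, and set $\kappa=\omega_2$. If $\kappa$ is inaccessible in an inner model $M$ of $\ZFC$, and the pair $(M,\VV)$ has the $\kappa$-covering and the $\kappa$-approximation property, then $\kappa$ is strongly compact in $M$.
\end{corollary}

\begin{proof}
Fix $\lambda\geq\kappa$. By the covering property, $\Lambda=\Poti{\lambda}{\kappa}^M$ is $\omega_2$-directed under inclusion. Let $\seq{d_a}{a\in\Lambda}$ be a list in $M$. Since $\kappa$ is inaccessible in $M$, the sets $\Set{d_a\cap c}{c\subseteq a\in\Lambda}$ for $c\in\Lambda$ form a thin system. By the approximation property, the union of a thread is an element of $M$, and it is a cofinal branch of the list in $M$. Theorem \ref{theorem:JechMagidor} now yields the conclusion.
\end{proof}

Following \cite{VW}, a \emph{standard iteration} of inaccessible length $\kappa$ is the direct limit of an iteration that takes direct limits stationarily often and whose proper initial segments have cardinality less than $\kappa$. By \cite[Section 6]{VW}, extensions by such iterations have the $\kappa$-covering and the $\kappa$-approximation property. Hence, if a standard iteration forces that $\kappa=\omega_2$, that $\PID$ holds and that $\bbb>\omega_1$, then $\kappa$ is strongly compact.

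\section{The role of the bounding number}\label{section:Cohen}

This section contains the proof of Theorem \ref{theorem:Cohen}. We will force $\PID$ while keeping the set of ground model reals non-meager. This allows us to add clubs whose proper initial segments all lie in the ground model, and these clubs will form a $\square_{\omega_1,\omega_1}$-sequence. We rely on the following result.

\begin{theorem}[\cite{Tod00}]\label{theorem:Todorcevic}
If $\calI$ is a P-ideal for which statement {\rm(ii)} of Definition \ref{definition:PID} fails, then there is a proper partial order that adds no reals and forces statement {\rm(i)} to hold for $\calI$.
\end{theorem}

Let $\kappa$ be supercompact and let $\map{f}{\kappa}{\VV_\kappa}$ be a Laver function (see \cite{Laver}). We define a countable support iteration $\seq{\PPP_\alpha}{\alpha\leq\kappa}$ with the following iterands $\dot{\QQQ}_\alpha$:
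\begin{enumerate}[label=(\arabic*)]
 \item If $\alpha$ is a limit ordinal, then $\dot{\QQQ}_\alpha=f(\alpha)$, provided that this is a $\PPP_\alpha$-name for a proper partial order that adds no reals. Otherwise, $\dot{\QQQ}_\alpha$ is trivial.
 \item If $\alpha=\gamma+1$ for a limit ordinal $\gamma$, then $\dot{\QQQ}_\alpha$ is the canonical name for the ground model partial order $\Col(\omega_1,\gamma)^\VV$.
 \item In all other cases, $\dot{\QQQ}_\alpha$ is a name for Cohen forcing.
\end{enumerate}

We do not claim that the iterands in (2) are proper, and will only use elementary submodels from the ground model. Fix a sufficiently large regular cardinal $\theta$. Given a countable $N\prec\HH{\theta}$ that contains the iteration, a real $c$ that is Cohen over $N$, and $\alpha\in N\cap(\kappa+1)$, we say that $q\in\PPP_\alpha$ is \emph{$(N,c)$-generic} if it is $(N,\PPP_\alpha)$-generic and forces that $c$ is Cohen over $N[\dot{G}_\alpha]$. The following lemma adapts the usual preservation theorems for properness and for Cohen reals (see \cite[Section 2]{Abraham} and \cite[Chapter 6]{BJ}).

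\begin{lemma}\label{lemma:Iteration}
Let $N$ and $c$ be as above, and let $\alpha\leq\beta\leq\kappa$ be elements of $N$. If $q\in\PPP_\alpha$ is $(N,c)$-generic and $\dot{p}$ is a $\PPP_\alpha$-name such that $q$ forces $\dot{p}\in\PPP_\beta\cap N$ and $\dot{p}\rest\alpha\in\dot{G}_\alpha$, then there is an $(N,c)$-generic condition $r\in\PPP_\beta$ with $r\rest\alpha=q$ that forces $\dot{p}\in\dot{G}_\beta$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$, for all $N$ and $c$ simultaneously. If the lemma holds for $\beta$, then its case $\alpha=0$ and a density argument show that the following statements hold whenever $G_\beta$ is $\PPP_\beta$-generic over $\VV$:
\begin{enumerate}[label=(\alph*)]
 \item The set of reals of $\VV$ is non-meager in $\VV[G_\beta]$.
 \item For every $x\in\HH{\theta}^{\VV[G_\beta]}$, there is a countable $N\prec\HH{\theta}$ in $\VV$ with $x\in N[G_\beta]$ and $N[G_\beta]\cap\VV=N$.
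\end{enumerate}

For the step from $\beta$ to $\beta+1$, the induction hypothesis allows us to assume that $\alpha=\beta$. Work in $\VV[G_\beta]$ with $q\in G_\beta$. Set $N'=N[G_\beta]$ and $\QQQ=\dot{\QQQ}_\beta^{G_\beta}$. Then $N'\cap\VV=N$ and $c$ is Cohen over $N'$. It suffices to show that every $p\in\QQQ\cap N'$ has an $(N',\QQQ)$-generic extension that forces $c$ to be Cohen over $N'[\dot{G}]$.

If $\QQQ$ is Cohen forcing, then $p$ itself works. Indeed, let $\dot{E}\in N'$ be a name for a dense open subset of ${}^{{<}\omega}2$ and let $p'\in\QQQ$. The set of all $s$ that are forced into $\dot{E}$ by some extension of $p'$ is a dense set in $N'$, and therefore it contains an initial segment of $c$.

If $\QQQ$ adds no reals, then every $(N',\QQQ)$-generic condition forces that $N'[\dot{G}]$ has the same reals as $N'$, and hence that $c$ is Cohen over $N'[\dot{G}]$. This settles case (1). In case (2), we have $\QQQ=\Col(\omega_1,\gamma)^\VV$, and $\QQQ\cap N'=\QQQ\cap N$ is a countable set in $\VV$. The descending $\omega$-sequences in $\QQQ\cap N$ below $p$ form a copy of the Baire space that is coded in $\VV$. Those that meet all dense open subsets of $\QQQ$ in $N'$ form a comeager subset of this space. By (a), one of them lies in $\VV$. Its union is a condition in $\QQQ$ below $p$ that belongs to every dense open set in $N'$. In particular, this condition is $(N',\QQQ)$-generic, and it decides every name for a real in $N'$. By applying the same argument to the models provided by (b), we see that $\QQQ$ adds no reals. This completes the successor step.

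Now, let $\beta$ be a limit ordinal greater than $\alpha$. Pick an increasing sequence $\seq{\beta_n}{n<\omega}$ that is cofinal in $N\cap\beta$, with $\beta_0=\alpha$. Let $\seq{D_n}{n<\omega}$ enumerate the dense open subsets of $\PPP_\beta$ in $N$, and let $\seq{\dot{E}_n}{n<\omega}$ enumerate the $\PPP_\beta$-names in $N$ for dense open subsets of ${}^{{<}\omega}2$. Starting with $q_0=q$ and $\dot{p}_0=\dot{p}$, we construct $(N,c)$-generic conditions $q_n\in\PPP_{\beta_n}$ and $\PPP_{\beta_n}$-names $\dot{p}_n$ such that $q_n$ forces $\dot{p}_n\in\PPP_\beta\cap N$ and $\dot{p}_n\rest\beta_n\in\dot{G}_{\beta_n}$.

Given $q_n$ and $\dot{p}_n$, work in $\VV[G_{\beta_n}]$ with $q_n\in G_{\beta_n}$, and let $p_n$ be the value of $\dot{p}_n$. Consider the set of all $s\in{}^{{<}\omega}2$ for which there is a $p'\in D_n$ with $p'\leq p_n$ and $p'\rest\beta_n\in G_{\beta_n}$ that forces $\check{s}\in\dot{E}_n$. This set is dense and belongs to $N[G_{\beta_n}]$, so it contains an initial segment of $c$. By elementarity, this is witnessed by some $p'\in N[G_{\beta_n}]\cap\VV=N$. Let $\dot{p}_{n+1}$ be a name for such a condition. The induction hypothesis yields an $(N,c)$-generic condition $q_{n+1}\in\PPP_{\beta_{n+1}}$ with $q_{n+1}\rest\beta_n=q_n$ that forces $\dot{p}_{n+1}\rest\beta_{n+1}\in\dot{G}_{\beta_{n+1}}$.

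Let $r\in\PPP_\beta$ be the union of the $q_n$. Then $r$ forces $\dot{p}_n\rest\beta_m\in\dot{G}_{\beta_m}$ for all $n\leq m<\omega$. Since the supports of conditions in $N$ are subsets of $N$, it follows as in the proof of the preservation of properness that $r$ forces $\dot{p}_n\in\dot{G}_\beta$ for all $n<\omega$. Hence $r$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Cohen}]
Let $G$ be $\PPP_\kappa$-generic over $\VV$. Lemma \ref{lemma:Iteration} implies that $\PPP_\kappa$ preserves $\omega_1$. Since $\kappa$ is inaccessible and all iterands have cardinality less than $\kappa$, the partial order $\PPP_\kappa$ satisfies the $\kappa$-chain condition and has a dense subset of cardinality $\kappa$. The iterands in (2) ensure that $\kappa=\omega_2$ holds in $\VV[G]$. Every set of $\omega_1$-many reals in $\VV[G]$ appears at a stage below $\kappa$, and Cohen reals are added at later stages. Hence $\covM=2^{\aleph_0}=\omega_2$ holds in $\VV[G]$.

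To verify $\PID$, let $\calI\in\VV[G]$ be a P-ideal on an ordinal $\lambda$ for which statement (ii) of Definition \ref{definition:PID} fails. Pick a $\PPP_\kappa$-name $\dot{\RRR}$ for a proper partial order that adds no reals, such that $\dot{\RRR}^G$ is given by applying Theorem \ref{theorem:Todorcevic} to $\calI$. Let $\map{j}{\VV}{M}$ be a supercompactness embedding with critical point $\kappa$ and $j(f)(\kappa)=\dot{\RRR}$, where $M$ is sufficiently closed to contain $j\rest\lambda$ and to be correct about these properties of $\dot{\RRR}$. Then $j(\PPP_\kappa)$ starts with $\PPP_\kappa*\dot{\RRR}$. Let $H$ be generic over $\VV[G]$ for the quotient $j(\PPP_\kappa)/G$, and lift $j$ to $\map{j}{\VV[G]}{M[G*H]}$. In $M[G*H]$, there is an injective sequence $\seq{z_\xi}{\xi<\omega_1}$ such that $x_\eta=\Set{z_\xi}{\xi<\eta}$ is an element of $\calI$ for all $\eta<\omega_1$. Then $j[x_\eta]=j(x_\eta)\in j(\calI)$ for all $\eta<\omega_1$. Since $j(\PPP_\kappa)$ preserves $\omega_1$ over $M$, the set $\Set{j(z_\xi)}{\xi<\omega_1}$ witnesses statement (i) for $j(\calI)$ in $M[G*H]$. By elementarity, statement (i) holds for $\calI$ in $\VV[G]$.

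Finally, we define a $\square_{\omega_1,\omega_1}$-sequence in $\VV[G]$. Let $\gamma<\kappa$ be a limit ordinal. If $\gamma$ has countable cofinality in $\VV$, then let $\calC_\gamma$ be the set of all clubs in $\gamma$ that lie in $\VV$ and have countable order-type. This set has cardinality less than $\kappa$. Otherwise, stage $\gamma+1$ of the iteration adds a surjection $\map{g}{\omega_1}{\gamma}$ whose proper initial segments lie in $\VV$. In this case, we let $\calC_\gamma$ consist of the single set
$$\Set{\sup(g[\xi])}{\text{$\xi<\omega_1$ is a limit ordinal}}.$$
This is a club in $\gamma$ of order-type $\omega_1$ whose proper initial segments lie in $\VV$. In both cases, if $\delta<\gamma$ is a limit point of some $C\in\calC_\gamma$, then $C\cap\delta$ is a club in $\delta$ of countable order-type that lies in $\VV$, and hence $C\cap\delta\in\calC_\delta$. Therefore $\square_{\omega_1,\omega_1}$ holds in $\VV[G]$. By a theorem of Jensen (see \cite[Section 5]{Jensen}), this principle is equivalent to the existence of a special $\omega_2$-Aronszajn tree.
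\end{proof}

\section{The super tree property}\label{section:NoITP}

In this section, we prove Theorem \ref{theorem:NoITP}. The idea is that a strongly compact cardinal $\lambda$ reduces $\PID$ to its instances in $\VV_\lambda$, while it does not have the same effect on supercompactness.

\begin{lemma}\label{lemma:Compactness}
If $\lambda$ is strongly compact and $\PID$ holds in $\VV_\lambda$, then $\PID$ holds.
\end{lemma}

\begin{proof}
Let $\calI$ be a P-ideal on $B$ for which statement (i) of Definition \ref{definition:PID} fails. For every $a\in\Poti{B}{\lambda}$, our assumption yields a function $\map{g_a}{a}{\omega}$ that is not constant on any infinite element of $\calI$. Let $\calU$ be a fine $\lambda$-complete ultrafilter on $\Poti{B}{\lambda}$, and let $g(z)$ be the value of $g_a(z)$ for $\calU$-almost all $a$. On each countable subset of $B$, the function $g$ agrees with some $g_a$. Hence the fibers of $g$ witness statement (ii).
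\end{proof}

We will use the following three results. The first one is due to Viale and Wei{\ss}, and it was applied in a similar way in \cite{SV}. The second one is Magidor's method for making a strongly compact cardinal the least measurable cardinal in an interval. The third one is a case of the Gap Forcing Theorem of Joel Hamkins.

\begin{theorem}[{\cite[Section 6]{VW}}]\label{theorem:VW}
Let $\kappa$ be inaccessible. If a proper standard iteration of length $\kappa$ forces that $\kappa=\omega_2$ and that $\kappa$ has the super tree property, then $\kappa$ is supercompact.
\end{theorem}

\begin{theorem}[see \cite{AC}]\label{theorem:IdentityCrisis}
Let $\kappa$ be a regular cardinal and let $\lambda>\kappa$ be supercompact. Assume that the $\GCH$ holds at and above $\kappa$, and that there are no inaccessible cardinals above $\lambda$. Consider the Easton support iteration of length $\lambda$ that adds a non-reflecting stationary set of ordinals of cofinality $\kappa$ to every measurable cardinal between $\kappa$ and $\lambda$. This partial order is ${<}\kappa$-directed closed, and it forces that $\lambda$ is both strongly compact and the least measurable cardinal above $\kappa$.
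\end{theorem}

\begin{theorem}[\cite{Hamkins}]\label{theorem:Gap}
Let $\VV[G]$ be obtained by adding a Cohen real and then forcing with a ${<}\omega_2$-closed partial order. If $\map{j}{\VV[G]}{N}$ is a supercompactness embedding in $\VV[G]$, then $M=N\cap\VV$ is an inner model with $N=M[j(G)]$, and $j\rest\VV$ is an elementary embedding of $\VV$ into $M$.
\end{theorem}

The next lemma is obtained by standard techniques.

\begin{lemma}\label{lemma:Ground}
Relative to the existence of two supercompact cardinals, it is consistent that there are cardinals $\kappa<\lambda$ such that $\lambda$ is strongly compact, $\kappa$ is supercompact in $\VV_\lambda$, and $\kappa$ is not supercompact.
\end{lemma}

\begin{proof}
We may start in a model of the $\GCH$ with supercompact cardinals $\kappa<\lambda$ and no inaccessible cardinals above $\lambda$. Make the supercompactness of $\kappa$ indestructible under ${<}\kappa$-directed closed forcing as in \cite{Laver}, and then apply Theorem \ref{theorem:IdentityCrisis}. In the resulting model, which we call $\VV$, the cardinal $\kappa$ is supercompact, and $\lambda$ is strongly compact and the least measurable cardinal above $\kappa$.

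Let $A$ be the set of all measurable cardinals $\alpha<\kappa$ that are $\gamma$-supercompact for every $\gamma$ below the least measurable cardinal above $\alpha$. Let $\PPP$ add a Cohen real and then perform the Easton support iteration of length $\kappa$ that adds a Cohen subset to each $\alpha\in A$. Let $G$ be $\PPP$-generic over $\VV$. Since $\PPP$ has cardinality $\kappa$, the cardinal $\lambda$ is strongly compact in $\VV[G]$.

Let $\gamma$ be a strong limit cardinal of cofinality $\kappa$ with $\kappa<\gamma<\lambda$. By Solovay's theorem on the Singular Cardinal Hypothesis, we have $\gamma^{{<}\kappa}=\gamma$ and $2^\gamma=\gamma^+$. Let $\map{j}{\VV}{M}$ be the ultrapower by a normal ultrafilter on $\Poti{\gamma}{\kappa}$ for which $j(\kappa)$ is minimal, so that $\kappa$ is not $\gamma$-supercompact in $M$. There are no measurable cardinals of $M$ in the interval $(\kappa,\gamma]$, and it follows that $j(A)\cap[\kappa,\gamma]=\emptyset$. Hence $j(\PPP)=\PPP*\dot{\QQQ}$, where $\dot{\QQQ}^G$ is ${<}\gamma^+$-closed in $M[G]$. The model $M[G]$ is closed under $\gamma$-sequences in $\VV[G]$, and it contains at most $\betrag{j(2^\kappa)}\leq2^\gamma=\gamma^+$ many dense subsets of $\dot{\QQQ}^G$. We can therefore build an $M[G]$-generic filter for this partial order in $\VV[G]$, and lift $j$ to an embedding that witnesses the $\gamma$-supercompactness of $\kappa$ in $\VV[G]$. Since such cardinals $\gamma$ are cofinal in $\lambda$, this shows that $\kappa$ is supercompact in $\VV[G]_\lambda$.

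Assume, towards a contradiction, that some $\map{j}{\VV[G]}{N}$ witnesses that $\kappa$ is $2^\lambda$-supercompact in $\VV[G]$. By Theorem \ref{theorem:Gap}, we have $N=M[j(G)]$ for $M=N\cap\VV$, and $M$ is closed under $2^\lambda$-sequences in $\VV$. Thus, in $M$, the cardinal $\lambda$ is the least measurable cardinal above $\kappa$, and $\kappa$ is $\gamma$-supercompact for all $\gamma<\lambda$. Hence $\kappa\in j(A)$, and $j(G)$ adds a subset of $\kappa$ that is not an element of $M[G]$. But every subset of $\kappa$ in $\VV[G]$ has a $\PPP$-name in $\HH{\kappa^+}^\VV\subseteq M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:NoITP}]
Let $\kappa<\lambda$ be as in Lemma \ref{lemma:Ground}. Working in $\VV_\lambda$, let $\PPP$ be Baumgartner's countable support iteration of length $\kappa$ that forces $\PFA$ and turns $\kappa$ into $\omega_2$. Then $\PPP$ is a proper standard iteration in $\VV$. Since $\kappa$ is not supercompact, Theorem \ref{theorem:VW} yields a condition which forces that $\omega_2$ does not have the super tree property. Let $G$ be a $\PPP$-generic filter over $\VV$ that contains this condition. Then $\PFA$ holds in $\VV_\lambda[G]=\VV[G]_\lambda$, and hence $\PID$ and $\MA_{\omega_1}$ hold there. It follows that $\MA_{\omega_1}$ holds in $\VV[G]$. Since $\lambda$ is strongly compact in $\VV[G]$, Lemma \ref{lemma:Compactness} shows that $\PID$ holds in $\VV[G]$.
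\end{proof}

\section{Open Questions}\label{section:questions}

Theorems \ref{theorem:Main} and \ref{theorem:Cohen} decide, for all but two entries $\mathfrak{x}$ of Cicho\'n's diagram, whether $\PID+\mathfrak{x}>\omega_1$ implies the tree property at $\omega_2$. We ask about the remaining ones.

\begin{question}
Does $\PID$, together with either ${\rm non}(\mathcal{M})>\omega_1$ or ${\rm cov}(\mathcal{N})>\omega_1$, imply that there are no $\omega_2$-Aronszajn trees?
\end{question}

Corollary \ref{corollary:LowerBound} shows that a standard iteration forcing $\PID+\bbb>\omega_1$ has to turn a strongly compact cardinal into $\omega_2$. The proof of Theorem \ref{theorem:NoITP} shows that this cardinal need not be supercompact, even if the iteration is proper. However, that proof uses more than one strongly compact cardinal.

\begin{question}
If $\kappa$ is strongly compact, is there a standard iteration of length $\kappa$ that forces $\PID$ together with $\bbb=\kappa=\omega_2$?
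\end{question}

\end{document}
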